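\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\calclayout

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{rem}{Remark}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\ms}{\mathsf}
\newcommand{\on}{\operatorname}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\w}[1]{\wedge^{\!#1}\,}

\title[Stable de Sitter vacua]{G-algebras and stable de Sitter vacua of half-maximal supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $\mc N=4$ gauged supergravity in four dimensions has de Sitter vacua in which every physical scalar has strictly positive mass squared. The vacua are obtained in closed form, as generalised metrics on a $\ms G$-algebra with gauge algebra $\mf{so}(2,1)^{\oplus 3}$. They exist for any number $n\ge3$ of vector multiplets and for an open set of couplings. We also construct stable de Sitter vacua of half-maximal supergravity in five and six dimensions.
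\end{abstract}

\section{Introduction}
\subsection{De Sitter vacua in extended supergravity}
In a supergravity theory with many supercharges, the scalar potential is completely determined by the gauging. Critical points of positive energy are not hard to find, but they tend to be saddle points. Stable de Sitter vacua of four-dimensional $\mc N=2$ supergravity were discovered by Fr\'e, Trigiante and Van Proeyen \cite{FTVP}. Their models combine a non-compact gauge group with the duality angles of de Roo and Wagemans \cite{dRW}. They posed the problem of finding such vacua for $\mc N=4$ or $\mc N=8$ \cite{FTVP,FTVP2}.

The attempts so far have produced tachyons. For $\mc N=4$ with six vector multiplets, all semisimple gaugings were examined at the origin of the scalar manifold in \cite{dRWP,dRWPT}, and every de Sitter extremum found there is unstable. Further gaugings were studied in \cite{dRWP2,DK4} with no stable example, and the recently uplifted solution of \cite{Sterckx} is unstable as well. The stable $\mc N=2$ models were shown in \cite{RR} to be truncations of unstable $\mc N=4$ ones. For $\mc N=8$ the tachyons can be made arbitrarily light \cite{DI2}. On the other hand, the necessary conditions for stability derived in \cite{BR,BLR} do not amount to a no-go theorem, and so the problem has remained open.

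In higher dimensions there are stable vacua with eight supercharges for $D=5$ \cite{CS}. With sixteen supercharges, the only stable de Sitter vacua known to us in any dimension $D\ge4$ are the seven-dimensional ones of Dibitetto, Fern\'andez-Melgarejo and Marqu\'es \cite{DFM}. For de Sitter extrema in $D=5$ and $D=6$, see \cite{DK5,DFN}.

\subsection{\texorpdfstring{$\ms G$}{G}-algebras}
The problem can be phrased in the language of Bugden, Hul\'ik, Valach and Waldram \cite{BHVW}. Their $\ms G$-algebroids describe the generalised geometries of supergravity. Over a point, such an algebroid is a Leibniz algebra with a compatible $\ms G$-structure, called a \emph{$\ms G$-algebra}. In \cite{BHVW} one does the geometry on this algebra: a background is a generalised metric on it, and curvature is a polynomial in the bracket. For quadratic Lie algebras this goes back to \cite{SV}, and the link between Leibniz algebras and gaugings appears in \cite{LSCW}.

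Our gaugings have a similar description with $\ms G=\ms{SL}(2,\R)\times\ms{SO}(6,n)$, and we study the second variation as well as the first. The potential can be written in terms of brackets of vectors in a positive-definite subspace $V_+$. For a sum of three-dimensional simple algebras, it becomes a short expression in the Gram matrices of the projections of $V_+$ to the summands. This allows us to follow a tachyon far from the origin, to the point where it condenses, and to compute the whole Hessian there by hand.

\subsection{Summary of results}
The main result is Theorem \ref{thm:main}. For every $n\ge3$, four-dimensional $\mc N=4$ supergravity with $n$ vector multiplets has an $\ms{SO}(2,1)^3$ gauging with a de Sitter vacuum at which the Hessian of the potential is positive on all $6n+2$ scalars, except for seven Goldstone directions. No truncation is involved, and the spectrum is given in Corollary \ref{cor:spectrum}. To our knowledge, these are the first stable de Sitter vacua of a four-dimensional supergravity with $\mc N>2$.

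The gauging is of the semisimple type considered in \cite{dRWPT}; what is new is the vacuum, which does not lie at the origin.

In Theorem \ref{thm:higher} we construct stable de Sitter vacua of half-maximal supergravity for $D=5$ and $D=6$, using the gauge algebra $\mf{so}(3,1)$ that already appears in \cite{DFM}. Together with that work, this shows that such vacua exist in each of the dimensions $4$, $5$, $6$ and $7$.

\subsection{Outline of the paper}
We first describe the relevant algebras, and then express the potential through their brackets. Next we construct the four-dimensional vacuum and prove that it is stable. The last section treats five and six dimensions. The two longer computations are carried out in the Appendix.

\subsection{Notation}
Groups are written as $\ms G,\ms{SO}(2,1),\dots$ and Lie algebras as $\mf g,\mf{so}(2,1),\dots$ The space $\R^{d,n}$ has an inner product $\la\cdot,\cdot\ra$ with $d$ positive and $n$ negative directions; this sign is opposite to that of \cite{SW}. The inner product is extended to covectors, and complex-bilinearly to complexifications. Dual bases carry upper indices. We set the coupling constant $g$ of \cite{SW} to $1$.

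\subsection{Outlook and future prospects}
Our results concern the classical stability of vacua of the lower-dimensional theories. We do not construct an uplift to ten or eleven dimensions. A smooth compact uplift without sources is excluded by \cite{MN}, and it would be interesting to know whether the pullback construction of \cite{BHVW} can give a non-compact one.

The case $\mc N=8$ remains open. Our four-dimensional algebra violates the extra constraint $f_{\alpha MNP}f_\beta{}^{MNP}=0$ required for an embedding in maximal supergravity \cite{DGR2}.

\section{Half-maximal algebras}
\subsection{Definition}
Let $S=\R^2$ and $W=\R^{6,n}$. The group $\ms G=\ms{SL}(2,\R)\times\ms{SO}(6,n)$ acts on $E:=S\otimes W$. Given a linear map $f\colon S\to\w{3}W^*$, $\lambda\mapsto f_\lambda$, we define brackets on $W$ and on $E$ by
\[\la[u,v]_\lambda,w\ra=f_\lambda(u,v,w),\qquad [\lambda\otimes u,\mu\otimes v]=\mu\otimes[u,v]_\lambda .\]

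\begin{defn}
We call $(E,f)$ a \emph{half-maximal algebra} if its bracket satisfies the Leibniz identity. Equivalently, every $[u,\cdot]_\lambda$ is a derivation of every $[\cdot,\cdot]_\mu$. The span of the operators $[u,\cdot]_\lambda\in\mf{so}(W)$ is the \emph{gauge algebra}.
\end{defn}

Left multiplication takes values in $\mf g$, and the symmetric part of the bracket factors through the summand $N=\w{2}S\otimes\w{2}W$ of the symmetric square of $E$. Thus the axioms of a $\ms G$-algebra are satisfied.\footnote{The admissibility condition of \cite{BHVW} concerns derivatives of sections. It plays no role over a point, and we do not impose it.}

Write $f_\pm$ for the values of $f$ on the standard basis of $S$. Up to a sign, the structure constants of $E$ are then the generators (2.24) of \cite{SW} with $\xi_{\alpha M}=0$, and the Leibniz identity is the closure condition (2.27) there. As shown in that reference, closure is equivalent to the quadratic constraints on the gauging. Hence \emph{every half-maximal algebra defines a four-dimensional $\mc N=4$ gauged supergravity with $n$ vector multiplets.}

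\subsection{The main example}
\begin{example}\label{ex:main}
Let $n\ge3$. Choose an orthonormal basis $p_1,\dots,p_6,q_1,\dots,q_n$ of $W$, with the $p_m$ positive and the $q_j$ negative. Consider the three mutually orthogonal copies of $\R^{2,1}$
\[W_1=\on{span}(p_1,p_2,q_1),\qquad W_2=\on{span}(p_3,p_4,q_2),\qquad W_3=\on{span}(p_5,p_6,q_3),\]
with volume forms
\[\omega_1=p^1\wedge p^2\wedge q^1,\qquad \omega_2=p^3\wedge p^4\wedge q^2,\qquad \omega_3=p^5\wedge p^6\wedge q^3.\]
For non-zero \emph{couplings} $g_1,g_2,g_3\in\C$, define real forms $f_\pm$ by
\[f_+-if_-=g_1\omega_1+g_2\omega_2+g_3\omega_3 .\]
The operators $[u,\cdot]_\lambda$ span $\mf{so}(W_1)\oplus\mf{so}(W_2)\oplus\mf{so}(W_3)$, and this algebra preserves each $\omega_k$. We therefore have a half-maximal algebra, with gauge algebra $\mf{so}(2,1)^{\oplus3}$. The phases of the $g_k$ are the de Roo--Wagemans angles.
\end{example}

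\section{Generalised metrics and the potential}
\subsection{Generalised metrics}
\begin{defn}
A \emph{generalised metric} is a pair $(\tau,V_+)$, where $\tau\in\C$ has $\on{Im}\tau>0$ and $V_+\subset W$ is a maximal positive-definite subspace.
\end{defn}

The generalised metrics form the scalar manifold of the theory. We put $V_-=V_+^\perp$ and denote orthonormal bases of $V_+$ and $V_-$ by $e_m$ and $a_j$. The Grassmannian of the subspaces $V_+$ is contractible, so we can orient all of them coherently.

A tangent vector to this Grassmannian is a linear map $\phi\colon V_+\to V_-$. Let $(\cdot,\cdot)=-\la\cdot,\cdot\ra$ on $V_-$ and $\phi_m=\phi(e_m)$. The exponential map sends $\phi$ to the subspace with orthonormal basis
\begin{equation}\label{eq:exp}
e_m'=e_m+\phi_m+\tfrac12\textstyle\sum_l(\phi_m,\phi_l)\,e_l+O(|\phi|^3).
\end{equation}

\subsection{The potential}
For a complex 3-form $F$ we write $F_I=F(e_k,e_l,e_m)$, where $I=\{k<l<m\}$, and we set
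\begin{equation}\label{eq:S}
\mc S(F)=2\sum_I|F_I|^2-\sum_{l<m}\big\la F(e_l,e_m,\cdot),\bar F(e_l,e_m,\cdot)\big\ra .
\end{equation}
For a real form, this is a multiple of the generalised scalar curvature of a quadratic Lie algebra, up to a constant (cf.\ \cite{SV}). The definition makes sense for $V_+$ of any dimension.

Let $h_k$ be the sum of the squared absolute values of the independent components of $F$ that have exactly $k$ arguments in $V_-$. The last sum in \eqref{eq:S} equals $3h_0-h_1$, and so
\begin{equation}\label{eq:Sh}
\mc S(F)=h_1-h_0 .
\end{equation}

The scalar potential of the supergravity theory is \cite[(2.11)]{SW}
\begin{equation}\label{eq:SW}
\begin{split}
16\,\mc V={}&f_{\alpha MNP}f_{\beta QRS}M^{\alpha\beta}\big[\tfrac13M^{MQ}M^{NR}M^{PS}+(\tfrac23\eta^{MQ}-M^{MQ})\eta^{NR}\eta^{PS}\big]\\
&-\tfrac49f_{\alpha MNP}f_{\beta QRS}\,\epsilon^{\alpha\beta}M^{MNPQRS}.
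\end{split}
\end{equation}
Here $\eta=-\la\cdot,\cdot\ra$, the matrix $M^{MN}$ is the identity in the basis $(e_m,a_j)$, and $M^{MNPQRS}$ is the unit volume element of $V_+$. The matrix $M^{\alpha\beta}$ is defined by $M^{\alpha\beta}y_\alpha y_\beta=|y_+-\tau y_-|^2/\on{Im}\tau$. Reversing the orientation of $V_+$ has the same effect as the change $f_-\to-f_-$, $\tau\to-\bar\tau$, so the choice of orientation is immaterial.

\begin{lem}\label{lem:pot}
Let $F=(f_+-\tau f_-)/\sqrt{\on{Im}\tau}$. Then
\[2\mc V=\mc S(F)-4\,(f_+\wedge f_-)(e_1,\dots,e_6).\]
\end{lem}
\begin{proof}
The contractions of $F$ and $\bar F$ with $MMM$, $\eta\eta\eta$ and $M\eta\eta$ are, respectively,
\[6(h_0+h_1+h_2+h_3),\qquad 6(-h_0+h_1-h_2+h_3),\qquad 6h_0-2h_1-2h_2+6h_3 .\]
The first line of \eqref{eq:SW} is thus $8(h_1-h_0)$. The second line is $-\tfrac49\cdot2\cdot36\,(f_+\wedge f_-)(e_1,\dots,e_6)$.
\end{proof}

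Now consider Example \ref{ex:main}, with the orientation given by $p_1,\dots,p_6$. We have $F=\sum_k g_k(\tau)\omega_k$, where
\[g_k(\tau)=\frac{\on{Re}g_k+\tau\on{Im}g_k}{\sqrt{\on{Im}\tau}},\qquad g_k(i)=g_k .\]
The numbers $I_{kl}:=\on{Im}\big(g_k(\tau)\overline{g_l(\tau)}\big)$ do not depend on $\tau$. Let $\Delta_k$ be the sum of the principal $2\times2$ minors of the Gram matrix of the orthogonal projections of $e_1,\dots,e_6$ to $W_k$.

\begin{prop}\label{prop:gram}
For the algebra of Example \ref{ex:main},
\begin{equation}\label{eq:gram}
2\mc V=\sum_{k=1}^3|g_k(\tau)|^2\Delta_k+2\sum_I|F_I|^2-4\sum_{I\ni1}\on{sgn}(I,I^c)\on{Im}\big(F_I\bar F_{I^c}\big),
\end{equation}
where $I^c$ is the complement of $I$ in $\{1,\dots,6\}$.
\end{prop}
\begin{proof}
The covectors $\omega_k(u,v,\cdot)$ for different $k$ are orthogonal. Since $W_k$ has signature $(2,1)$, the squared norm of $\omega_k(u,v,\cdot)$ is minus the Gram determinant of the projections of $u$ and $v$ to $W_k$. This gives the first two terms. For the last one, use $\on{Im}(F_I\bar F_J)=f_{+I}f_{-J}-f_{-I}f_{+J}$ and $\on{sgn}(I^c,I)=-\on{sgn}(I,I^c)$.
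\end{proof}

\subsection{Stable vacua}
The potential is gauge invariant. At a critical point, the tangent space to the gauge orbit therefore lies in the kernel of the Hessian. These are the Goldstone directions, which are absorbed by the vector fields.

\begin{defn}
A \emph{de Sitter vacuum} is a critical point of $\mc V$ with $\mc V>0$. It is \emph{stable} if the Hessian of $\mc V$ is positive semidefinite and its kernel is exactly the tangent space to the gauge orbit.
\end{defn}

A stable vacuum is thus a local minimum of $\mc V$, and all its physical scalars are massive.

\section{Stable vacua in four dimensions}
\subsection{The vacuum}
Fix $0<t\le\frac15$ and define positive numbers $\gamma,c,s$ by
\[\gamma^2=\frac{8t^2}{1-t^2},\qquad c^2=\frac{1-t^2}{2t},\qquad s^2=c^2-1 .\]
Note that $c^2\ge\frac{12}5$ and
\begin{equation}\label{eq:rel}
\gamma^2c^2=4t,\qquad 2t^2+\gamma^2c^4=2 .
\end{equation}

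\begin{thm}\label{thm:main}
Let $n\ge3$, and consider the algebra of Example \ref{ex:main} with
\[g_1=1+it,\qquad g_2=1-it,\qquad g_3=i\gamma .\]
The generalised metric
\begin{equation}\label{eq:vac}
\tau=i,\qquad V_+=\on{span}\big(p_1,\;p_2,\;p_3,\;p_4,\;c\,p_5+s\,q_1,\;c\,p_6+s\,q_2\big)
\end{equation}
is a stable de Sitter vacuum, with $\mc V=2t(2+t)$. Moreover, for all couplings in a neighbourhood of $(g_1,g_2,g_3)$ in $\C^3$ there is a stable de Sitter vacuum near \eqref{eq:vac}.
\end{thm}

From now on $e_1,\dots,e_6$ denote the six vectors in \eqref{eq:vac}, and
\[a_1=c\,q_1+s\,p_5,\qquad a_2=c\,q_2+s\,p_6,\qquad a_j=q_j\quad(j\ge3).\]
The rotations in the planes $(p_1,p_2)$ and $(p_3,p_4)$ form a torus $\ms T$ of gauge transformations that fixes \eqref{eq:vac}. Under $\ms T$ the tangent space splits into three isotypic components:
\begin{itemize}
\item the \emph{neutral} directions, given by the variations of $\tau$ and by $\phi_5,\phi_6$;
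\item the directions $\phi_1,\phi_2$, charged under the first rotation;
\item the directions $\phi_3,\phi_4$, charged under the second rotation.
\end{itemize}
We shall treat the neutral directions exactly and the charged ones to second order.

\subsection{The neutral directions}
Consider the subspaces $V_+=\on{span}(p_1,\dots,p_4)\oplus\pi$, where $\pi$ is a positive plane in $\on{span}(p_5,p_6,q_1,\dots,q_n)$. Each such $\pi$ has a unique orthonormal basis whose $(p_5,p_6)$-components form a symmetric positive-definite matrix. The $q$-components of this basis form an arbitrary $2\times n$ matrix, which provides global coordinates. We write this matrix as $(Y_0,z,Y_1)$, where $Y_0$ consists of the first two columns and $z$ is the third. The vacuum \eqref{eq:vac} has $Y_0=s\cdot\mathrm{id}$, $z=0$ and $Y_1=0$.

\begin{prop}\label{prop:neutral}
On this submanifold, for arbitrary couplings,
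\[2\mc V=|g_1(\tau)|^2+|g_2(\tau)|^2+|g_3(\tau)|^2\det\big(1+Y_0Y_0^t+Y_1Y_1^t\big)-4I_{12}\det Y_0 .\]
\end{prop}
\begin{proof}
Let $y_1,y_2$ be the columns of $Y_0$, with entries labelled by $m=5,6$. For $k=1,2$, the non-zero part of the Gram matrix of the projections to $W_k$ is $\mathrm{id}_2\oplus(-y_ky_k^t)$. Hence $\Delta_k=1-2|y_k|^2$.

Only the two basis vectors of $\pi$ have a component in $W_3$. As they are orthonormal in $W$, their projections have Gram matrix $1+Y_0Y_0^t+Y_1Y_1^t$, and $\Delta_3$ is its determinant.

The only non-zero $F_I$ are $F_{12m}=g_1(\tau)(y_1)_m$ and $F_{34m}=g_2(\tau)(y_2)_m$. In \eqref{eq:gram} the terms with $|y_k|^2$ therefore cancel. The sets $I=125$ and $I=126$ have opposite signs and together contribute $-4I_{12}\det Y_0$.
\end{proof}

\subsection{The charged directions}
\begin{prop}\label{prop:charged}
Suppose that $\tau=i$ and that the couplings satisfy $c^2|g_3|^2=2I_{12}$. Let $\phi_1=\sum\alpha_ja_j$, $\phi_2=\sum\beta_ja_j$ and $\phi_3=\dots=\phi_6=0$, and put $r_j=\alpha_j^2+\beta_j^2$. The quadratic term of $2\mc V$ at \eqref{eq:vac} in this direction is
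\[A\,r_2+B\,r_3+2C\,(\alpha_2\beta_3-\alpha_3\beta_2)+A'\sum_{j\ge4}r_j ,\]
where
\begin{align*}
A&=c^2|g_1|^2,& B&=c^2\big(|g_1|^2+s^2|g_3|^2\big),\\
C&=2c\big(s^2\on{Re}(g_1\bar g_3)-I_{23}\big),& A'&=c^2\big(|g_1|^2-s^2|g_3|^2\big).
\end{align*}
\end{prop}
This is proved in Appendix \ref{ap:charged}.

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}
For the given couplings we have
\[I_{12}=2t,\qquad I_{23}=-\gamma,\qquad \on{Re}(g_1\bar g_3)=t\gamma .\]

\emph{Neutral directions.} Write $\tau=\chi+ie^\sigma$ and
\[Y_0=\begin{pmatrix}u_1+w_1&u_2+w_2\\-u_2+w_2&u_1-w_1\end{pmatrix},\qquad x:=1+\det Y_0=1+|u|^2-|w|^2 .\]
Then $\det(1+Y_0Y_0^t)=x^2+4|w|^2$. At the vacuum $u=(s,0)\ne0$, so we may use $(\sigma,\chi,x,\arg u,w,z,Y_1)$ as coordinates nearby. For $Y_1=0$, Proposition \ref{prop:neutral} gives
\begin{equation}\label{eq:exact}
2\mc V=2e^{-\sigma}+\big(2t^2+\gamma^2x^2+4\gamma^2|w|^2\big)\big(e^\sigma+\chi^2e^{-\sigma}\big)-8t(x-1).
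\end{equation}
Put $x=c^2+\delta$. By \eqref{eq:rel} we have $2t^2+\gamma^2x^2=2+8t\delta+\gamma^2\delta^2$. Restoring $Y_1$ and expanding, we find
\begin{equation}\label{eq:neutralhess}
2\mc V=4t(2+t)+\big(2\sigma^2+8t\,\sigma\delta+\gamma^2\delta^2\big)+2\chi^2+4\gamma^2|w|^2+4t|Y_1|^2+\dots,
\end{equation}
where the dots are of third order.

There is no linear term. The gradient of $\mc V$ at \eqref{eq:vac} is $\ms T$-invariant, hence neutral, and so it vanishes. Thus \eqref{eq:vac} is a de Sitter vacuum with $\mc V=2t(2+t)$. The quadratic form in $(\sigma,\delta)$ is positive definite, because $\gamma^2>8t^2$. The neutral block of the Hessian is therefore positive semidefinite, with a three-dimensional kernel given by $\arg u$ and $z$.

\emph{Charged directions.} The Hessian is $\ms T$-invariant, so it does not mix the three isotypic components. By \eqref{eq:rel}, Proposition \ref{prop:charged} applies. We have $A,B>0$. Also $A'>0$, since $s^2\gamma^2<4t<1$. Furthermore
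\[C=2c\gamma(1+ts^2)=c\gamma(3+t)(1-t).\]
Using $(3+t)^2(1-t)=9-3t-5t^2-t^3<9$ and $t\le\frac15$, we obtain
\[\frac{C^2}{c^2}=\frac{8t^2(3+t)^2(1-t)}{1+t}<\frac{72t^2}{1+t}\le\frac{12}5\le c^2<\frac{AB}{c^2}.\]
So $AB>C^2$, and the block of $(\phi_1,\phi_2)$ is positive semidefinite with the two-dimensional kernel $(\alpha_1,\beta_1)$.

For the remaining block, consider the isometry of $W$ that exchanges
\[p_1\leftrightarrow p_3,\qquad p_2\leftrightarrow p_4,\qquad p_5\leftrightarrow p_6,\qquad q_1\leftrightarrow q_2\]
and fixes the other $q_j$. It preserves $V_+$ and reverses its orientation. It exchanges $\omega_1$ and $\omega_2$ and changes the sign of $\omega_3$, so it sends $(f_+,f_-)$ to $(f_+,-f_-)$. By Lemma \ref{lem:pot} it preserves $\mc V$ at $\tau=i$. Since it exchanges the two charged components, the two charged blocks are isomorphic.

\emph{The kernel.} We have shown that the Hessian is positive semidefinite with a kernel of dimension $3+2+2=7$. An element $X$ of the gauge algebra moves $V_+$ in the direction $\phi$ for which $\phi_m$ is the $V_-$-component of $Xe_m$. The six boosts in $W_1,W_2,W_3$ give the directions
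\[\phi_1=ca_1,\quad\phi_2=ca_1,\quad\phi_3=ca_2,\quad\phi_4=ca_2,\quad\phi_5=ca_3,\quad\phi_6=ca_3,\]
and the rotation in $W_3$ gives $(\phi_5,\phi_6)=cs\,(-a_2,a_1)$. These seven directions are independent, so they span the kernel. Hence the vacuum is stable.

\emph{Nearby couplings.} Choose a submanifold $Z$ through the vacuum whose tangent space is complementary to the gauge orbit. The restriction of $\mc V$ to $Z$ has a non-degenerate minimum of positive value. By the implicit function theorem, this persists under small changes of the couplings, which do not alter the gauge algebra. Near the vacuum, the tangent space of $Z$ and the gauge directions together span the whole tangent space. The new minimum is therefore a critical point of $\mc V$. Its Hessian is positive definite along $Z$ and vanishes on the gauge directions, so it is again stable.
\end{proof}

\subsection{The spectrum}
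\begin{cor}\label{cor:spectrum}
For $n=3$, the squared masses of the $13$ physical scalars at \eqref{eq:vac} are the following, with multiplicities in brackets:
\[4\ \ [1],\qquad 8t\ \ [2],\qquad
\on{spec}\begin{pmatrix}4&8tcs\\8tcs&8ts^2\end{pmatrix}\ [1],\qquad
\on{spec}\begin{pmatrix}A&C\\C&B\end{pmatrix}\ [4].\]
Every further vector multiplet adds $4t\ [2]$ and $A'\ [4]$.
\end{cor}
\begin{proof}
The scalar kinetic term is $-\frac12|\partial\phi|^2-|\partial\tau|^2/4(\on{Im}\tau)^2$ \cite[(2.9)]{SW}. The squared masses are thus the eigenvalues of the quadratic part of $2\mc V$ in the variables $\phi$, $\sigma/\sqrt2$ and $\chi/\sqrt2$. For the charged directions this is Proposition \ref{prop:charged}.

In the neutral directions, let $\psi$ be the $2\times2$ matrix of components of $(\phi_5,\phi_6)$ along $(a_1,a_2)$. Its skew part is a gauge direction. For symmetric $\psi$, to first order, $Y_0=s\cdot\mathrm{id}+c\psi$. Hence $\delta=cs\on{tr}\psi$ and $|w|^2=\frac12c^2|\psi_0|^2$, where $\psi_0$ is the trace-free part. The entries of $Y_1$ are, to first order, the components of $(\phi_5,\phi_6)$ along $a_4,\dots,a_n$. Now substitute in \eqref{eq:neutralhess}.
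\end{proof}

\begin{example}
Take $n=3$ and $t=\frac15$, so that $\gamma^2=\frac13$, $c^2=\frac{12}5$ and $\mc V=\frac{22}{25}$. The ratios $m^2/\mc V$ are approximately
\[0.066\ [1],\qquad 0.794\ [4],\qquad 1.818\ [2],\qquad 4.545\ [1],\qquad 6.151\ [4],\qquad 7.025\ [1].\]
\end{example}

\begin{rem}
Setting $w=0$ in \eqref{eq:exact} and minimising over $\tau$ gives
\[2\mc V=2\sqrt{2(2t^2+\gamma^2x^2)}-8t(x-1).\]
This is a strictly convex function of $x$, with its minimum at $x=c^2>1$. The origin corresponds to $x=1$ and is therefore unstable, in agreement with \cite{dRWPT}. Our vacuum is the point at which this tachyon condenses.
\end{rem}

\begin{rem}
One may also gauge a compact Lie algebra on $\on{span}(q_4,\dots,q_n)$, with any coupling, by adding its structure 3-form to $f$. The components of the vectors \eqref{eq:exp} in this subspace are $O(|\phi|)$, so by Lemma \ref{lem:pot} the potential changes only at third order. The new generators fix $V_+$. Thus the vacuum remains stable and the extra gauge symmetry is unbroken.
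\end{rem}

\section{Stable vacua in five and six dimensions}
\subsection{The potential}
Let $D\in\{5,6\}$ and $d=10-D$. The scalars of non-chiral half-maximal supergravity are a dilaton $\sigma\in\R$ and a maximal positive-definite subspace $V_+\subset W=\R^{d,n}$. We use the following facts from \cite[Sections 3.1 and 3.2]{SW} for $D=5$, and from \cite[(3.6), (3.7)]{DFN} for $D=6$, where the formulas are given for $n=4$. In both references we set $\xi_M=0$.

A deformation of the theory is specified by $f\in\w{3}W^*$ and $\theta\in\w{d-3}W^*$. The form $\theta$ is $\xi_{MN}$ for $D=5$ and the massive parameter $\zeta_M$ for $D=6$. The pair is consistent if the bracket defined by $f$ satisfies the Jacobi identity and the contraction of $f$ with $\theta$ over one index vanishes. Up to a positive overall factor and a rescaling of $\theta$, the potential is
\begin{equation}\label{eq:potD}
\mc V=e^{-2\sigma}\mc S(f)+e^{b\sigma}(f\wedge\theta)(e_1,\dots,e_d)+e^{(2b+2)\sigma}\mc Q(\theta,V_+),\qquad b=D-4 .
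\end{equation}
Here $\mc Q$ is smooth, quadratic in $\theta$, and invariant under the simultaneous action of $\ms O(d,n)$ on $\theta$ and $V_+$. We will not need its precise form. Stable de Sitter vacua are defined as before.

\subsection{The vacua}
We now fix the generalised metric and vary the algebra, following the method of \cite{DGR1,DI1}. Let $\mc A=\R^{1,1}$ have an orthonormal basis $e,a$, with $e$ positive. For $n\ge3$ write
\[W=(\R^3\otimes\mc A)\oplus W'\oplus W_0,\]
where $W'$ is positive definite with orthonormal basis $e_4,\dots,e_d$, and $W_0$ is negative definite of dimension $n-3$. Let $e_k$ and $a_k$, for $k=1,2,3$, be the products of the standard basis of $\R^3$ with $e$ and $a$. We take
\[\sigma=0,\qquad V_+=\on{span}(e_1,\dots,e_d).\]

Let $K$ be the symmetric trilinear form on $\mc A$ with
\begin{gather*}
K(e,e,e)=k_0,\qquad K(e,e,a)=k_1=1,\qquad K(e,a,a)=k_2,\\
K(a,a,a)=k_3=k_0k_2+k_2^2-1,
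\end{gather*}
and put
\begin{equation}\label{eq:ftheta}
f=\on{vol}_{\R^3}\otimes K,\qquad \theta=\varepsilon\,e^4\wedge\dots\wedge e^d .
\end{equation}
The form $K$ defines a commutative product on $\mc A$. It is associative if and only if $\la ee,aa\ra=\la ea,ea\ra$, that is, $k_0k_2-k_1k_3=k_1^2-k_2^2$. This holds by our choice of $k_3$. Hence $f$ defines the Lie algebra $\mf{so}(3)\otimes\mc A$, and the pair \eqref{eq:ftheta} is consistent.

For $(k_0,k_2)=(\sqrt3,0)$ the element $a$ is a unit and $e^2=\sqrt3\,e-a$, so $\mc A\cong\C$. Near these values, the Lie algebra is therefore $\mf{so}(3,1)$.

\begin{thm}\label{thm:higher}
Let $D=5$ and $n\ge3$, or $D=6$ and $n=4$. For every sufficiently small $\varepsilon>0$ there are $k_0=\sqrt3+O(\varepsilon)$ and $k_2=-\varepsilon/4$ such that the above generalised metric is a stable de Sitter vacuum of the theory defined by \eqref{eq:ftheta}.
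\end{thm}
The proof, given in Appendix \ref{ap:higher}, applies to any potential of the form \eqref{eq:potD} with $b>0$ and $n\ge3$.

\begin{rem}
The argument balances the first two terms of \eqref{eq:potD}, which depend on the dilaton with exponents of opposite sign. In four dimensions the term $f_+\wedge f_-$ is independent of $\tau$, and this is why Theorem \ref{thm:main} needs a different mechanism.
\end{rem}

\appendix
\section{Second variations}
\subsection{Proof of Proposition \ref{prop:charged}}\label{ap:charged}
\begin{proof}
We work modulo terms of third order in $\phi$. Write $\alpha=\phi_1$, $\beta=\phi_2$, $r=\sum_jr_j$ and $\nu=\alpha_2\beta_3-\alpha_3\beta_2$. By \eqref{eq:exp}, the vectors $e_3,\dots,e_6$ are unchanged, and the components of the new basis in the three summands are as follows:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
&(p_1,p_2,q_1)&(p_3,p_4,q_2)&(p_5,p_6,q_3)\\\hline
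e_1'&\big(1+\frac12|\alpha|^2,\ \frac12(\alpha,\beta),\ c\alpha_1\big)&(0,0,c\alpha_2)&(s\alpha_1,s\alpha_2,\alpha_3)\\
e_2'&\big(\frac12(\alpha,\beta),\ 1+\frac12|\beta|^2,\ c\beta_1\big)&(0,0,c\beta_2)&(s\beta_1,s\beta_2,\beta_3)\\
e_3&0&(1,0,0)&0\\
e_4&0&(0,1,0)&0\\
e_5&(0,0,s)&0&(c,0,0)\\
e_6&0&(0,0,s)&(0,c,0)
\end{array}
\]

We first compute the $\Delta_k$. In $W_1$, the pair $(1,2)$ contributes $1+r-c^2r_1$, and the pairs $(1,5)$, $(2,5)$ together contribute $-s^2(2+r)$. In $W_2$, the Gram matrix is the sum of $\mathrm{id}_2$ and a block of rank one with trace $-(s^2+c^2r_2)$. In $W_3$, the pair $(5,6)$ contributes $c^4$, the pairs $(1,5)$, $(2,5)$ contribute $c^2(s^2r_2-r_3)$, and the pairs $(1,6)$, $(2,6)$ contribute $c^2(s^2r_1-r_3)$. Thus
\begin{align*}
\Delta_1&=1-2s^2+(1-s^2)r-c^2r_1,\\
\Delta_2&=1-2s^2-2c^2r_2,\\
\Delta_3&=c^4+c^2s^2(r_1+r_2)-2c^2r_3 .
\end{align*}

The values of $\omega_k$ are determinants of triples of entries in the $k$-th column. We find
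\begin{align*}
F_{125}&=g_1s\big(1+\tfrac12r\big)+g_3cs\,\nu,& F_{134}&=g_2c\,\alpha_2,& F_{156}&=g_3c^2\alpha_3,\\
F_{346}&=g_2s,& F_{234}&=g_2c\,\beta_2,& F_{256}&=g_3c^2\beta_3 .
\end{align*}
The component $F_{126}$ is of second order. It does not contribute, because $F_{345}=0$. All other components vanish. Hence
\begin{align*}
2\sum_I|F_I|^2={}&2s^2\big(|g_1|^2+|g_2|^2\big)+2s^2|g_1|^2r+4cs^2\on{Re}(g_1\bar g_3)\,\nu\\
&+2c^2|g_2|^2r_2+2c^4|g_3|^2r_3 .
\end{align*}
The sets $I=125$, $134$ and $156$ all have $\on{sgn}(I,I^c)=1$, and so
\begin{align*}
\sum_{I\ni1}\on{sgn}(I,I^c)\on{Im}(F_I\bar F_{I^c})&=I_{12}s^2\big(1+\tfrac12r\big)-I_{23}cs^2\nu+I_{23}c^3\nu\\
&=I_{12}s^2\big(1+\tfrac12r\big)+I_{23}c\,\nu .
\end{align*}

Substituting in \eqref{eq:gram}, the terms with $|g_2|^2r_2$ cancel, and the quadratic part of $2\mc V$ is
\[c^2|g_1|^2(r-r_1)+c^2s^2|g_3|^2(r_1+r_2+2r_3)-2I_{12}s^2r+4c\big(s^2\on{Re}(g_1\bar g_3)-I_{23}\big)\nu .\]
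Setting $2I_{12}=c^2|g_3|^2$ gives the claim.
\end{proof}

\begin{rem}
There is an independent check on the diagonal entries. Summing the second derivatives of Lemma \ref{lem:pot} over the $6n$ elementary boosts shows that the Laplacian of $2\mc V$ along the Grassmannian is
\[4(n-1)h_1+20h_2-24n\,(f_+\wedge f_-)(e_1,\dots,e_6).\]
At \eqref{eq:vac} we have $h_1=2c^2(1+t^2)+4tc^2$ and $h_2=8ts^2$, and the last factor equals $2ts^2$. For $n=3$ the result is $16c^2(1+t^2)+32t+48ts^2$. This agrees with $2\big(16t+8ts^2+4(A+B)\big)$, as required by Corollary \ref{cor:spectrum}.
\end{rem}

\subsection{Proof of Theorem \ref{thm:higher}}\label{ap:higher}
\begin{proof}
The group $\ms{SO}(3)\times\ms O(W_0)$ preserves $f$, $\theta$ and $V_+$. Let $U_+$ and $U_-$ be the spans of $e_1,e_2,e_3$ and of $a_1,a_2,a_3$. We split the tangent space into five parts:
\begin{enumerate}
\item the dilaton, together with the multiples of the identity in $\on{Hom}(U_+,U_-)$;
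\item the symmetric trace-free part of $\on{Hom}(U_+,U_-)$;
\item the skew part of $\on{Hom}(U_+,U_-)$;
\item $\on{Hom}(U_+,W_0)$;
\item $\on{Hom}(W',U_-\oplus W_0)$.
\end{enumerate}
The invariant vectors are exactly those in (1). Since $k_1\ne0$, the generators $[e_k,\cdot]$ move $V_+$ in all the directions (3). Hence (3) lies in the tangent space to the gauge orbit, and so in the kernel of the Hessian at a critical point. The other four parts have no irreducible representation in common, and the Hessian does not mix them. It thus suffices to find a critical point within (1), with $\mc V>0$, at which the blocks (1), (2), (4) and (5) are positive definite.

\emph{Block (1).} Let $\chi$ be the parameter of the boost $e\mapsto e\cosh\chi+a\sinh\chi$. Along this boost the components of $K$ satisfy
\[k_0'=3k_1,\qquad k_1'=k_0+2k_2,\qquad k_2'=2k_1+k_3 .\]
By \eqref{eq:Sh} we have $\mc S=3k_1^2-k_0^2$, and so $\mc S'=12k_1k_2$. The boost fixes $\theta$, so $\mc Q=\kappa\varepsilon^2$ for a constant $\kappa$. Therefore
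\[\mc V=e^{-2\sigma}\big(3k_1(\chi)^2-k_0(\chi)^2\big)+e^{b\sigma}\varepsilon k_0(\chi)+e^{(2b+2)\sigma}\kappa\varepsilon^2 .\]
The point $\sigma=\chi=0$ is critical if and only if
\[12k_2+3\varepsilon=0,\qquad 2(3-k_0^2)=b\varepsilon k_0+(2b+2)\kappa\varepsilon^2 .\]
For small $\varepsilon$, the second equation has a smooth solution $k_0=\sqrt3+O(\varepsilon)$. For this solution $\mc S=\frac{b}{2}\sqrt3\,\varepsilon+O(\varepsilon^2)$, and
\begin{align*}
\mc V&=\big(1+\tfrac b2\big)\sqrt3\,\varepsilon+O(\varepsilon^2),& \partial_\sigma^2\mc V&=b(b+2)\sqrt3\,\varepsilon+O(\varepsilon^2),\\
\partial_\sigma\partial_\chi\mc V&=O(\varepsilon),& \partial_\chi^2\mc V&=12+O(\varepsilon).
\end{align*}
For small $\varepsilon>0$, the energy is positive and this block is positive definite.

\emph{Block (2).} By continuity we may set $\varepsilon=0$, so that $\mc V=\mc S$ and $(k_0,k_1,k_2,k_3)=(\sqrt3,1,0,-1)$. By $\ms{SO}(3)$-invariance we may take $\phi$ diagonal, so that $e_k'=c_ke_k+s_ka_k$ with $c_k=\cosh\chi_k$ and $s_k=\sinh\chi_k$. Let
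\[H:=f(e_1',e_2',e_3')=\sqrt3\,c_1c_2c_3+s_1c_2c_3+c_1s_2c_3+c_1c_2s_3-s_1s_2s_3 .\]
The only independent non-zero components of $f$ with one argument in $V_-$ are the three derivatives $\partial_kH$. Thus $\mc S=\sum_k(\partial_kH)^2-H^2$. To second order,
\begin{align*}
H&=\sqrt3+\chi_1+\chi_2+\chi_3+\tfrac{\sqrt3}2|\chi|^2,\\
\partial_1H&=1+\sqrt3\chi_1+\tfrac12|\chi|^2+\chi_1\chi_2+\chi_1\chi_3-\chi_2\chi_3,
\end{align*}
and cyclically. This gives $\mc S=2|\chi|^2+O(|\chi|^3)$.

\emph{Block (4).} Again set $\varepsilon=0$. This representation is irreducible, so it is enough to consider $e_1'=e_1\cosh\chi+q\sinh\chi$ for a unit vector $q\in W_0$. Formula \eqref{eq:S} gives
\[\mc S=2k_0^2\cosh^2\chi-(1+2\cosh^2\chi)(k_0^2-k_1^2)=2\sinh^2\chi .\]

\emph{Block (5).} Here only $e_4,\dots,e_d$ move, and we keep $\varepsilon>0$. Let $k,l\in\{1,2,3\}$ and $m\ge4$. Since $f$ vanishes on $W'$, the quadratic term of \eqref{eq:S} is
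\begin{align*}
&2\sum_m\sum_{k<l}f(e_k,e_l,\phi_m)^2-\sum_{m,k,l}\big(f(e_k,\phi_m,e_l)^2-f(e_k,\phi_m,a_l)^2\big)\\
&\qquad=\sum_{m,k,l}f(e_k,\phi_m,a_l)^2\ \ge0 .
\end{align*}
Since $\theta$ vanishes on $U_+\oplus V_-$, equation \eqref{eq:exp} gives
\[(f\wedge\theta)(e_1',\dots,e_d')=k_0\,\theta(e_4',\dots,e_d')=\varepsilon k_0\big(1+\tfrac12|\phi|^2\big)+O(|\phi|^3).\]
The term $\mc Q$ contributes $O(\varepsilon^2)|\phi|^2$. The quadratic term of $\mc V$ is therefore at least $\big(\frac{\sqrt3}2\varepsilon+O(\varepsilon^2)\big)|\phi|^2$, which is positive for small $\varepsilon>0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BLR} A.~Borghese, R.~Linares, D.~Roest, \emph{Minimal stability in maximal supergravity}, arXiv:1112.3939.
\bibitem{BR} A.~Borghese, D.~Roest, \emph{Metastable supersymmetry breaking in extended supergravity}, JHEP 05 (2011) 102, arXiv:1012.3736.
\bibitem{BHVW} M.~Bugden, O.~Hul\'ik, F.~Valach, D.~Waldram, \emph{G-algebroids: a unified framework for exceptional and generalised geometry, and Poisson--Lie duality}, Fortsch.\ Phys.\ 69 (2021) 2100028.
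\bibitem{CS} B.~Cosemans, G.~Smet, \emph{Stable de Sitter vacua in $N=2$, $D=5$ supergravity}, arXiv:hep-th/0502202.
\bibitem{DI1} G.~Dall'Agata, G.~Inverso, \emph{On the vacua of $N=8$ gauged supergravity in 4 dimensions}, arXiv:1112.3345.
\bibitem{DI2} G.~Dall'Agata, G.~Inverso, \emph{de Sitter vacua in $N=8$ supergravity and slow-roll conditions}, arXiv:1211.3414.
\bibitem{DK4} H.~L.~Dao, P.~Karndumri, \emph{$dS_4$ vacua from matter-coupled 4D $N=4$ gauged supergravity}, arXiv:1907.01778.
\bibitem{DK5} H.~L.~Dao, P.~Karndumri, \emph{$dS_5$ vacua from matter-coupled 5D $N=4$ gauged supergravity}, arXiv:1906.09776.
\bibitem{dRW} M.~de Roo, P.~Wagemans, \emph{Gauged matter coupling in $N=4$ supergravity}, Nucl.\ Phys.\ B 262 (1985) 644.
\bibitem{dRWP} M.~de Roo, D.~B.~Westra, S.~Panda, \emph{De Sitter solutions in $N=4$ matter coupled supergravity}, JHEP 02 (2003) 003, arXiv:hep-th/0212216.
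\bibitem{dRWP2} M.~de Roo, D.~B.~Westra, S.~Panda, \emph{Gauging CSO groups in $N=4$ supergravity}, arXiv:hep-th/0606282.
\bibitem{dRWPT} M.~de Roo, D.~B.~Westra, S.~Panda, M.~Trigiante, \emph{Potential and mass-matrix in gauged $N=4$ supergravity}, JHEP 11 (2003) 022, arXiv:hep-th/0310187.
\bibitem{DFM} G.~Dibitetto, J.~J.~Fern\'andez-Melgarejo, D.~Marqu\'es, \emph{All gaugings and stable de Sitter in $D=7$ half-maximal supergravity}, JHEP 11 (2015) 037, arXiv:1506.01294.
\bibitem{DFN} G.~Dibitetto, J.~J.~Fern\'andez-Melgarejo, M.~Nozawa, \emph{6D $(1,1)$ gauged supergravities from orientifold compactifications}, arXiv:1912.04142.
\bibitem{DGR1} G.~Dibitetto, A.~Guarino, D.~Roest, \emph{Charting the landscape of $N=4$ flux compactifications}, arXiv:1102.0239.
\bibitem{DGR2} G.~Dibitetto, A.~Guarino, D.~Roest, \emph{How to halve maximal supergravity}, arXiv:1104.3587.
\bibitem{FTVP} P.~Fr\'e, M.~Trigiante, A.~Van Proeyen, \emph{Stable de Sitter vacua from $N=2$ supergravity}, arXiv:hep-th/0205119.
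\bibitem{FTVP2} P.~Fr\'e, M.~Trigiante, A.~Van Proeyen, \emph{$N=2$ supergravity models with stable de Sitter vacua}, arXiv:hep-th/0301024.
\bibitem{LSCW} K.~Lee, C.~Strickland-Constable, D.~Waldram, \emph{Spheres, generalised parallelisability and consistent truncations}, arXiv:1401.3360.
\bibitem{MN} J.~Maldacena, C.~Nu\~nez, \emph{Supergravity description of field theories on curved manifolds and a no go theorem}, arXiv:hep-th/0007018.
\bibitem{RR} D.~Roest, J.~Rosseel, \emph{De Sitter in extended supergravity}, arXiv:0912.4440.
\bibitem{SW} J.~Sch\"on, M.~Weidner, \emph{Gauged $N=4$ supergravities}, JHEP 05 (2006) 034, arXiv:hep-th/0602024.
\bibitem{SV} P.~\v Severa, F.~Valach, \emph{Courant algebroids, Poisson--Lie T-duality, and type II supergravities}, arXiv:1810.07763.
\bibitem{Sterckx} C.~Sterckx, \emph{de Sitter and S-folds in type IIB from $\mc N=4$ $D=4$ gauged supergravity}, arXiv:2609.05004.
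\end{thebibliography}

\end{document}
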